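\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\dist}{dist}

\title{On balanced Voronoi cells for moving points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Carufel, Katz, Korman, van Renssen, Roeloffzen and Smorodinsky proved that among $n$ points moving in $\R^d$ along polynomial trajectories of bounded degree, there are $O(k\log k)$ whose Voronoi cells never hold more than $O(n/k)$ of the points, even if arbitrary sites are added. We give a self-contained proof of about one page. It consists of one union bound and the triangle inequality, and it uses neither VC-dimension nor $\eps$-nets. The proof gives explicit constants and needs no general position assumption.
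\end{abstract}

\section{Introduction}
Suppose that $n$ clients move in $\R^d$ along known polynomial trajectories of bounded degree. Some of them are to be appointed, once and for all, as facilities, and from then on each client uses whichever facility is closest at the moment. How many facilities are needed to keep every load in $O(n/k)$ forever?

De Carufel et al.~\cite[Theorem~4]{DKKRRS} showed that $O(k\log k)$ are enough, and that the load bound persists when any finite set of further sites is inserted. Their proof bounds the VC-dimension of moving points with respect to halfspaces, lifts this bound to semi-algebraic ranges, and applies the $\eps$-net theorem to bounded cones. It then covers a Voronoi cell by cones, which are perturbed to avoid their apex. This machinery serves to control all cones, with all apices, at the same time.

We prove the same theorem without such uniform control. Call a client \emph{bad} if at some moment more than $n/k$ clients are closer to it than its nearest facility is. For a purely static reason, a Voronoi cell contains only $O(n/k)$ clients that are not bad. The key observation is that \emph{we can afford $n/k$ bad clients}, since they do no harm even if they all gather in one cell. It is therefore enough to show that, for random facilities, \emph{one fixed client} is bad with probability at most $1/k$. Seen from one client, the others are just $n$ univariate polynomials, their squared distances, and all we need to know is that two polynomials cross few times.

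Section~\ref{sec-prelim} fixes the notation and credits earlier work. Section~\ref{sec-client} treats a single client, and Section~\ref{sec-vor} deduces the theorem; neither step relies on a cited result. Section~\ref{sec-interference} recalls the application to interference, and Section~\ref{sec-conclusion} concludes.

\section{Preliminaries and Previous Work}\label{sec-prelim}
Let $s\ge 1$ be an integer. A \emph{moving point of description complexity $s$} is a map $p\colon[0,\infty)\to\R^d$ whose coordinates are polynomials of degree at most $s$. Throughout, $P$ is a set of $n$ such moving points, called \emph{clients}, and $k$ is an integer with $2\le k\le n$. For $N\subseteq P$ we write $N(t)=\{p(t): p\in N\}$. For a finite non-empty set $Q\subset\R^d$ let $\dist(z,Q)=\min_{q\in Q}\|z-q\|$. The \emph{cell} of a site $q\in Q$ in the Voronoi diagram $\Vor(Q)$ is $\{z : \|z-q\|=\dist(z,Q)\}$. Cells are closed, so our upper bounds hold however ties are broken.

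\subsection*{Balanced cells through $\eps$-nets}
An \emph{$\eps$-net} of an $n$-point set, with respect to a family of ranges, is a subset that meets every range containing at least $\eps n$ of the points. Haussler and Welzl~\cite{HW} proved that bounded VC-dimension guarantees nets of size $O(\frac1\eps\log\frac1\eps)$. For static points, nets were used by Halld\'orsson and Tokuyama~\cite{HT} to build networks of low interference, and by Har-Peled et al.~\cite[Lemma~5.2]{HKMR} to obtain balanced Voronoi cells. The proof in~\cite{DKKRRS}, the only one we know of for moving points, extends this approach. Its VC-dimension estimate can be shortened by standard linearization. The result would still rest on the $\eps$-net theorem, whose usual proof needs the Sauer--Shelah lemma and double sampling.

\subsection*{Ideas that we borrow}
Our tools are classical. Conditioning on the few sample points that define a region, as in Lemma~\ref{lem-client}, is the technique of Clarkson~\cite{Clarkson}; see also Clarkson and Shor~\cite{CS}. Lemma~\ref{lem-stone} is a form of Stone's lemma on nearest neighbors~\cite{Stone} (see also~\cite{MTTV}), and the same narrow cones appear in~\cite{DKKRRS,HKMR}. Tolerating the few defects of a random object is familiar from the alteration method~\cite{AS}. The distance functions seen from one client occur in~\cite[Section~5]{DKKRRS}, where they are used to count changes in a network. Our contribution is the reduction to a single client, which lets these tools replace the theory of kinetic hypergraphs.

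\section{The nearest facility of one moving client}\label{sec-client}
\begin{definition}[bad client]
Let $N\subseteq P$ be non-empty. A client $p$ is \emph{bad} for $N$ if there is a time $t\ge0$ at which more than $n/k$ clients $y\in P$ satisfy $\|y(t)-p(t)\|<\dist(p(t),N(t))$. Otherwise $p$ is \emph{good}.
\end{definition}

\begin{lemma}\label{lem-client}
Let $r=\lceil 9k\ln(3sk)\rceil$, draw $x_1,\dots,x_r$ independently and uniformly from $P$, and let $N=\{x_1,\dots,x_r\}$. Then each fixed client $p$ is bad for $N$ with probability at most $1/k$.
\end{lemma}

\begin{proof}
For $x\in P$ let $f_x(t)=\|x(t)-p(t)\|^2$, a polynomial of degree at most $2s$. A \emph{crossing} of $x$ and $y$ is a root of $f_x-f_y$, with the convention that there is none if $f_x\equiv f_y$. Any two clients have at most $2s$ crossings. For a time interval $I$ let
\[
K(x,I)=\{y\in P : f_y(\tau)<f_x(\tau)\text{ for some }\tau\in I\}.
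\]

Suppose that $p$ is bad, as witnessed by time $t$, and let $x_i$ be a member of $N$ nearest to $p$ at that time. Let $I\subseteq[0,\infty)$ be the largest interval containing $t$ throughout which $x_i$ is a nearest member of $N$. It is closed, and may be a single point or unbounded. By the choice of $t$ and of $I$,
\begin{equation}\label{eq-witness}
|K(x_i,I)|>n/k \qquad\text{and}\qquad K(x_i,I)\cap N=\emptyset .
\end{equation}
The left end of $I$ is $0$ or a crossing of $x_i$ with some $x_j$. Otherwise every $f_{x_j}\not\equiv f_{x_i}$ would be strictly larger than $f_{x_i}$ there, and $I$ could be extended. Likewise, the right end is $\infty$ or a crossing of $x_i$ with some $x_\ell$.

Now fix one of the $r^3$ triples $(i,j,\ell)$ of indices, not necessarily distinct, and condition on $x_i,x_j,x_\ell$. This determines at most $(2s+1)^2\le(3s)^2$ candidates for $I$, together with their sets $K(x_i,I)$. At least $r-3$ draws remain, and they are independent of these sets, so each candidate satisfies~\eqref{eq-witness} with probability at most $(1-1/k)^{r-3}$. Hence
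\[
\Pr[\,p\text{ is bad}\,]\le (3s)^2\,r^3\,e^{-(r-3)/k}.
\]
To evaluate this, put $a=3sk\ge6$. Then $r\le\lceil 3a\ln a\rceil\le a^2$, $e^{3/k}\le a$ and $e^{-r/k}\le a^{-9}$. So the bound is at most $(3s)^2a^{6+1-9}=1/k^2\le 1/k$.
\end{proof}

\section{Balanced Voronoi cells at all times}\label{sec-vor}
We can now prove the theorem of De Carufel et al., with explicit constants.

\begin{theorem}\label{thm-main}
Let $P$ consist of $n$ moving points of description complexity $s$ in $\R^d$, and let $2\le k\le n$ be an integer. There is a non-empty set $N\subseteq P$ with
\[
|N|\le\lceil 9k\ln(3sk)\rceil
\]
such that, for all times $t\ge0$ and all finite sets $S\subset\R^d$, no cell of $\Vor(N(t)\cup S)$ contains more than $(5^d+2)\,n/k$ points of $P(t)$.
\end{theorem}

The only geometry in the proof is the following static fact.

\begin{lemma}\label{lem-stone}
Let $q\in\R^d$, let $m\ge 0$, and let $G$ be a finite multiset of points of $\R^d\setminus\{q\}$. Suppose that for each $z\in G$, the open ball with center $z$ and radius $\|z-q\|$ contains at most $m$ members of $G$. Then $|G|\le5^dm$.
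\end{lemma}

\begin{proof}
Take $q$ as the origin. Let $U$ be a maximal set of unit vectors with pairwise distances at least $1/2$. The open balls of radius $1/4$ around them are disjoint and lie in a ball of radius $5/4$, so $|U|\le5^d$ by volume. By maximality, we can assign each $z\in G$ to a vector of $U$ at distance less than $1/2$ from $z/\|z\|$. This splits $G$ into at most $5^d$ classes.

Let $z=\alpha u$ be a member of largest norm in its class, and let $w=\beta v$ be any member of that class, where $u,v$ are unit vectors and $0<\beta\le\alpha$. Since $\|u-v\|<1$,
\[
\|z-w\|\le(\alpha-\beta)+\beta\|u-v\|<\alpha .
\]
Thus the whole class lies in the ball of $z$, and so it has at most $m$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For the random set of Lemma~\ref{lem-client}, the expected number of bad clients is at most $n/k$. Fix an outcome $N$ with at most $n/k$ bad clients.

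Take any $t$ and $S$, and any site $q\in N(t)\cup S$. If a good client $p$ lies in the cell of $q$ at time $t$, then $\|p(t)-q\|\le\dist(p(t),N(t))$. So at most $n/k$ clients lie in the open ball with center $p(t)$ and radius $\|p(t)-q\|$. By Lemma~\ref{lem-stone}, at most $5^dn/k$ good clients lie in the cell at positions other than $q$. The bad clients add at most $n/k$ points of $P(t)$, and the position $q$ adds at most $1\le n/k$.
\end{proof}

\paragraph{Remark}
As in~\cite{DKKRRS}, $P(t)$ is a set of positions. The proof in fact counts colliding clients with multiplicity, except for those located at the site itself. This exception cannot be avoided, because all $n$ trajectories may pass through one point at the same moment.

\paragraph{Remark}
There is little room to improve the bounds. In~\cite[Corollary~2]{DKKRRS}, point-line duality and Alon's lower bound on $\eps$-nets for lines in the plane~\cite{Alon} are used to rule out $|N|=O(k)$, even for $d=s=1$. Hoshen and Samotij~\cite{HS} have since raised Alon's bound to the optimal $\Omega(\frac1\eps\log\frac1\eps)$. An exponential dependence on $d$, in the size of $N$ or in the load, is needed even for static points~\cite{CDMMS}.

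\section{Low interference for moving sensors}\label{sec-interference}
We recall the main application from~\cite{DKKRRS}, because it shows what the set $S$ is for. Regard the clients as sensors, each transmitting within a closed ball centered at its position. Two sensors are linked if each lies in the ball of the other. The \emph{interference} is the largest number of balls with a common point.

\begin{corollary}[\cite{DKKRRS}]
For fixed $d$ and $s$, the sensors can be given time-dependent radii so that the network is always connected, and its interference is $O(\sqrt{n\log n})$ whenever their positions are distinct.
\end{corollary}

\begin{proof}
Take $N$ from Theorem~\ref{thm-main} with $k=\lceil\sqrt{n/\ln n}\,\rceil$. Let the members of $N$ reach all sensors, and give every other sensor $p$ the radius $\dist(p(t),N(t))$. Then $N$ is a clique and every other sensor is linked to a member of $N$. If the ball of a sensor $p\notin N$ contains a point $q$, then $p(t)$ lies in the cell of $q$ in $\Vor(N(t)\cup\{q\})$. So $q$ lies in at most $|N|+(5^d+2)n/k=O(\sqrt{n\log n})$ balls.
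\end{proof}

\section{Conclusion}\label{sec-conclusion}
Allowing a few bad clients separates the motion from the geometry: the dimension does not appear in Lemma~\ref{lem-client}, and time does not appear in Lemma~\ref{lem-stone}. It is also what makes $|N|$ independent of $n$, since a union bound over all clients would give only $O(k\log n)$ facilities.

The proof hardly uses algebra. Lemma~\ref{lem-stone} holds for every norm, and Lemma~\ref{lem-client} needs only continuity and the bound on crossings. So Theorem~\ref{thm-main} holds, with the same proof and constants, for continuous trajectories in any $d$-dimensional normed space, provided that for all clients $p,x,y$ the functions $\|x(t)-p(t)\|$ and $\|y(t)-p(t)\|$ are identical or agree at most $2s$ times. We have bypassed the VC-dimension bounds of~\cite{DKKRRS}, not reproved them, and our argument does not address the range counting and discrepancy results of that paper.

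\end{document}
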